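\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}

\title{Kazhdan-Lusztig Atlases of Finite Type on $G/P$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Huang and Galashin--Karp--Lam modelled the projected Richardson stratification of $G/P$ on Kazhdan-Lusztig varieties in the affine flag variety. We show that the loop group can be replaced by any symmetrizable Kac-Moody group containing two copies of $G$ in a suitable relative position. We then determine when $G/P$ has a Kazhdan-Lusztig atlas, of any kind, modelled on a \emph{finite-dimensional} flag variety. The answer is complete when $P$ is maximal and when $G$ is not simply laced, and it covers all but finitely many of the other pairs $(G,P)$. For $Gr(k,n)$ with the positroid stratification, such an atlas exists if and only if $(k-2)(n-k-2)<4$, which is also the condition for finite cluster type. The negative results hold already for the poset of strata.
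\end{abstract}

\section{Introduction and Statements of the Main Results}

\subsection{Projected Richardson stratification on $G/P$}
Let $G$ be a simply connected simple group over $\C$, with opposite Borel subgroups $B,B_-$, their unipotent radicals $U,U_-$, roots $\Phi=\Phi^+\sqcup\Phi^-$, simple roots $S$ and Weyl group $W$. We use Bourbaki's numbering and coordinates, and often write $i$ for $\alpha_i$. A \emph{Levi subsystem} of a root system is its intersection with a subspace.

A proper subset $J\subset S$ determines a subsystem $\Phi_J$ and a parabolic subgroup $P=L\ltimes U^P$. Write $U^P_-$ for the opposite unipotent radical, $W_P$ for the Weyl group of $L$, and $W^P$ for the minimal representatives of $W/W_P$. The longest element of $W^P$ is $w^P=w_0w_{0,P}$. The maximal parabolic subgroup with $J=S\setminus\{k\}$ is $P_k$.

Let $\mathring\Pi^w_v$ be the image in $G/P$ of $(BwB\cap B_-vB)/B$. By \cite{KLS2} there is a stratification
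\[G/P=\bigsqcup_{(w,v)\in Q_P}\mathring\Pi^w_v,\qquad Q_P=\{(w,v)\in W^P\times W: v\le w\}.\]
We order $Q_P$ by inclusion of the closures $\Pi^w_v$. This poset depends only on the Coxeter system $W$ and on $J$. Its minimal elements are the points $(u,u)$, $u\in W^P$.

\subsection{Kac-Moody flag varieties}
Let $H$ be a symmetrizable minimal Kac-Moody group with linearly independent simple roots $S_H$, real roots $\Phi_H$, torus $T_H$, Borel subgroups $B_H,B_H^-$ and Weyl group $W_H$. Put $X^y_\circ=B_HyB_H/B_H$ and $X_v^\circ=B_H^-vB_H/B_H$, and let $X_v=\bigsqcup_{v'\ge v}X_{v'}^\circ$ be the closure of the latter. The intersection $X^y_\circ\cap X_v^\circ$ is nonempty exactly when $v\le y$. It is then irreducible of dimension $l(y)-l(v)$, and dense in the \textbf{Kazhdan-Lusztig variety} $X^y_\circ\cap X_v$. See \cite{Ku1} and \cite[Proposition 6.6]{Ku2}.

\subsection{Kazhdan-Lusztig atlas}
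Let $M$ be a stratified variety whose poset of strata $\mathcal Y$ has points as its minimal elements. Following \cite{HKL,Hu}, a \textbf{Kazhdan-Lusztig atlas} on $M$ modelled on $H/B_H$ consists of
\begin{enumerate}[(a)]
\item an isomorphism $\iota$ from $\mathcal Y^{\rm opp}$ onto the subposet $\bigcup_{f\in\mathcal Y_{\min}}[\iota(M),\iota(f)]$ of $W_H$;
\item an open cover by neighbourhoods of the points $f\in\mathcal Y_{\min}$, and isomorphisms of these with $X^{\iota(f)}_\circ\cap X_{\iota(M)}$ that match the strata according to $\iota$.
\end{enumerate}
We say that the atlas has \textbf{finite type} if $W_H$ is finite.

Snider \cite{Sn} modelled $Gr(k,n)$ on the affine flag variety. Huang \cite{Hu} and Galashin, Karp and Lam \cite{GKL} did the same for every $G/P$, with the poset map of He and Lam \cite{HL}. He, Knutson and Lu \cite{HKL} obtained another model by gluing two Dynkin diagrams along $J$, and Bao and He \cite{BH} treated Kac-Moody groups $G$ using twisted Schubert cells. Knutson, Woo and Yong \cite{KWY} gave an atlas of finite type on $G/B$.

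\subsection{Main results}
Let $\kappa_1,\kappa_2:S\to S_H$ be injections preserving Cartan integers. We use the same letters for the induced maps on $\Phi$, $W$ and $G$, and set $\Phi_i=\kappa_i(\Phi)$. Given $x\in W_H$, put $\tau=x\kappa_2(w^P)$. Call $(\kappa_1,\kappa_2,x)$ \textbf{admissible} if
\begin{enumerate}
\item[(A1)] $x^{-1}\kappa_1(\alpha)>0$ and $x\kappa_2(\alpha)>0$ for all $\alpha\in S$;
\item[(A2)] $\tau\kappa_2(\alpha)=\kappa_1(\alpha)$ for all $\alpha\in J$;
\item[(A3)] $\Phi_1\cap x\Phi_2=\kappa_1(\Phi_J)$.
\end{enumerate}
Condition (A1) says that $x$ is the minimum of $\kappa_1(W)x\kappa_2(W)$.

\begin{thm}\label{t:atlas}
Every admissible triple gives a Kazhdan-Lusztig atlas on $G/P$ modelled on $H/B_H$, with $\iota(w,v)=\kappa_1(v)\,\tau\,\kappa_2(w)^{-1}$. For $u\in W^P$ and $(w,v)\in Q_P$, the charts and strata are
\[uU^P_-P/P\cong X^{\iota(u,u)}_\circ\cap X_x,\qquad uU^P_-P/P\cap\Pi^w_v\cong X^{\iota(u,u)}_\circ\cap X_{\iota(w,v)}.\]
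\end{thm}

The theorem of \cite{Hu} is the case where $H$ is the affine group of $G$, $\kappa_1=\kappa_2$, and $\tau$ is a translation $t^\lambda$. The model of \cite{HKL} has $x=1$. Our main result decides when the affine flag variety can be replaced by a finite-dimensional one.

\begin{thm}\label{t:finite}
Consider the following list of pairs $(G,P)$, up to diagram automorphisms.
\begin{enumerate}[(1)]
\item $P=B$.
\item $P=P_k$, and joining a new node to $k$ by a single edge gives a Dynkin diagram of finite type.
\item $G=SL_n$, at most two blocks of $L$ have size $>1$, and at most one has size $>2$.
\item $G$ has type $B_n$, $C_n$ or $D_n$, and $J$ consists of the last $m$ nodes ($m\ge2$ in type $D$).
\end{enumerate}
Then the following hold.
\begin{enumerate}[(a)]
\item If $(G,P)$ is on the list, then $G/P$ has a Kazhdan-Lusztig atlas of finite type.
\item Suppose $(G,P)$ is not on the list, and that $P$ is maximal, or $G$ is not simply laced, or $\dim G/P>120$. Then $Q_P^{\rm opp}$ is not isomorphic to a convex subset of the Bruhat order of any finite Weyl group. In particular, $G/P$ has no Kazhdan-Lusztig atlas of finite type.
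\end{enumerate}
\end{thm}

Part (b) concerns all atlases, not only those of Theorem \ref{t:atlas}. The complete list for maximal $P$, with a modelling group $H$ for each entry, is therefore
\[\begin{array}{l|l||l|l}
G/P&H&G/P&H\\\hline
\mathbb P^{n-1}&A_n&B_n/P_1,\ C_n/P_1,\ D_n/P_1&B_{n+1},\ C_{n+1},\ D_{n+1}\\
Gr(2,n)&D_n&B_3/P_3,\ C_3/P_3&F_4\\
Gr(3,n),\ n=6,7,8&E_n&E_6/P_1&E_7\\
D_n/P_n,\ n=5,6,7&E_{n+1}&E_7/P_7&E_8
\end{array}\]

\begin{cor}
$Gr(k,n)$ with the positroid stratification has a Kazhdan-Lusztig atlas of finite type if and only if $(k-2)(n-k-2)<4$.
\end{cor}

\begin{rmk}
For $2\le k\le n-2$ this inequality is Scott's criterion for finite cluster type \cite{Sc}, and the diagram in (2) occurs in that setting in \cite{JKS}. Double cosets of reflections in added nodes were used for wonderful compactifications by Chen and Dyer \cite{CD} and by He and Xie \cite{HX}.
\end{rmk}

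\begin{rmk}
Theorem \ref{t:finite} leaves finitely many pairs undecided, all with $G$ simply laced and $P$ not maximal. We do not classify these. Some hypothesis is needed in (b): the pair $G=E_6$, $J=\{2,3,4,5\}$ is not on the list, and we show at the end of Section \ref{s:charts} that it has an atlas modelled on $E_8$.
\end{rmk}

\section{Chart Isomorphisms and Proofs}\label{s:charts}
Fix an admissible triple. A dot denotes a representative of a Weyl group element.

\begin{lemma}\label{l:roots}
\begin{enumerate}[(a)]
\item For $\beta\in\Phi^+\setminus\Phi_J$ we have $\tau^{-1}\kappa_1(\beta)\in\Phi_H^+\setminus\Phi_2$ and $\tau\kappa_2(\beta)\in\Phi_H^-\setminus\Phi_1$.
\item The elements $\kappa_1(u)x\kappa_2(b)$ with $u\in W^P$, $b\in W$ are distinct, of length $l(u)+l(x)+l(b)$.
\item The map $\iota$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $\kappa_i(W)$ preserves $\Phi_H^\pm\setminus\Phi_i$. By (A1) and (A3), $x^{-1}\kappa_1(\beta)\in\Phi_H^+\setminus\Phi_2$, which gives the first half of (a). The root $\tau\kappa_2(\beta)=x\kappa_2(w^P\beta)$ is negative by (A1). It lies outside $\Phi_1$ because $\Phi_1\cap\tau\Phi_2=\tau\kappa_2(\Phi_J)$.

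For $\alpha\in S$, the positive root $x\kappa_2(\alpha)$ lies either outside $\Phi_1$ or in $\kappa_1(\Phi_J^+)$. In both cases $\kappa_1(u)$ keeps it positive. Thus $\kappa_1(u)x$, which has length $l(u)+l(x)$, is minimal in its $\kappa_2(W)$-coset. This gives (b).

If $v=uv'$ with $u\in W^P$ and $v'\in W_P$, then $\iota(w,v)=\kappa_1(u)\tau\kappa_2(v'w^{-1})$ by (A2). By (b) this element determines $u$ and $wv'^{-1}$, hence $w$ and $v$.
\end{proof}

Let $L'=[L,L]$. By (A2), after multiplying $\dot\tau$ by an element of $T_H$ we may assume
\begin{equation}\label{e:commute}
\kappa_1(g)\dot\tau=\dot\tau\kappa_2(g)\qquad(g\in L').
\end{equation}
The next argument adapts the proof of \cite[Proposition 1]{Hu}.

\begin{lemma}\label{l:cell}
For $(w,v)\in Q_P$ we have $\kappa_1(B_-vB)\,\dot\tau\,\kappa_2(Bw^{-1}B)\subset B_H^-\iota(w,v)B_H$.
\end{lemma}
\begin{proof}
Torus factors can be moved to the outside, so it is enough to treat $\kappa_1(\dot vU)\dot\tau\kappa_2(U\dot w^{-1})$. Write $U=U_LU^P=U^PU_L$ with $U_L=U\cap L$. Let $\mathcal U\subset B_H$ be the unipotent radical of the standard parabolic subgroup of type $\kappa_2(S)$. Lemma \ref{l:roots}(a) and \eqref{e:commute} give $\kappa_1(U)\dot\tau\subset\dot\tau\kappa_2(U_L)\,\mathcal U$. Since $\kappa_2(G)$ normalizes $\mathcal U$ and $\dot wU_L\dot w^{-1}\subset U$, we get
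\[\kappa_1(\dot vU)\,\dot\tau\,\kappa_2(U\dot w^{-1})\subset\kappa_1(\dot v)\,\dot\tau\,\kappa_2(U^P\dot w^{-1})B_H.\]
The second half of Lemma \ref{l:roots}(a) shows that $\kappa_1(\dot v)\dot\tau\kappa_2(U^P)\subset B_H^-\kappa_1(\dot v)\dot\tau$.
\end{proof}

Fix $u\in W^P$ and put $\dot u'=\dot w^P\dot u^{-1}$. Let $N=\dot uU^P_-\dot u^{-1}$, $N_+=N\cap U$ and $N_-=N\cap U_-$. Each $n\in N$ has unique factorizations
\[n=n_-n_+=m_+m_-,\qquad n_\pm,m_\pm\in N_\pm.\]
As in \cite{KWY}, the map $n\mapsto(n_+,m_-)$ is an isomorphism $N\to N_+\times N_-$. Its inverse is found by factoring $m_-n_+^{-1}=m_+^{-1}n_-$. Define
\[c_u:uU^P_-P/P\to H/B_H,\qquad n\dot uP\mapsto\kappa_1(n_+\dot u)\,\dot\tau\,\kappa_2(m_-\dot u)^{-1}B_H.\]

\begin{prop}\label{p:chart}
The map $c_u$ is an isomorphism onto $X^{\iota(u,u)}_\circ\cap X_x$, and it sends points of $\mathring\Pi^w_v$ into $X^\circ_{\iota(w,v)}$.
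\end{prop}
\begin{proof}
Suppose $n\dot uP\in\mathring\Pi^w_v$. Since $P=L'B$, there is $g\in L'$ with $n\dot ug\in B_-vB\cap BwB$. Then $n_+\dot ug\in B_-vB$ and $m_-\dot ug\in BwB$. By \eqref{e:commute} and Lemma \ref{l:cell},
\[c_u(n\dot uP)=\kappa_1(n_+\dot ug)\,\dot\tau\,\kappa_2(m_-\dot ug)^{-1}B_H\in X^\circ_{\iota(w,v)}.\]
As $\iota(w,v)\ge x$, the image of $c_u$ lies in $X_x$.

For a Weyl group element $y$, put $A_y=U\dot y\cap\dot yU_-$, and similarly in $H$. From $u\Phi_J^+\subset\Phi^+$ and $(w^P)^{-1}\Phi^+=\Phi_J^+\cup(\Phi^-\setminus\Phi_J)$ we get $N_+\dot u=A_u$ and $\dot u'N_-=A_{u'}$. The lengths add in $\iota(u,u)=\kappa_1(u)x\kappa_2(u')$, so multiplication is an isomorphism
\[\kappa_1(A_u)\times A_x\times\kappa_2(A_{u'})\to X^{\iota(u,u)}_\circ.\]
With $\dot x=\dot\tau\kappa_2(\dot w^P)^{-1}$, the map $c_u$ identifies the chart with the closed subvariety on which the middle factor is $\dot x$. This subvariety has dimension $l(\iota(u,u))-l(x)$. It therefore equals the irreducible variety $X^{\iota(u,u)}_\circ\cap X_x$.
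\end{proof}

\begin{proof}[Proof of Theorem \ref{t:atlas}]
By Proposition \ref{p:chart} and Lemma \ref{l:roots}(c), the strata meeting the $u$-chart correspond bijectively to $[x,\iota(u,u)]$, and $c_u$ maps each onto the corresponding stratum. The charts cover $G/P$, so $\iota$ has the required image. Given strata $\Pi,\Pi'$, choose a chart meeting $\Pi'$. If either $\Pi'\subset\overline\Pi$ or $\iota(\Pi)\le\iota(\Pi')$, this chart meets $\Pi$ too. The two conditions are then equivalent, by the closure relations in the Kazhdan-Lusztig variety.
\end{proof}

In finite type, admissible triples can be found by linear algebra.

\begin{lemma}\label{l:linear}
Let $\Phi_H$ be finite, and let $f_1,f_2$ be isomorphisms of $\Phi$ onto Levi subsystems of $\Phi_H$. Suppose that they agree on $J$, and that the spans of their images meet only in the span of $f_1(J)$. Then $H$ has an admissible triple.
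\end{lemma}
\begin{proof}
Choose linear functionals $p_i$ that vanish on $f_i(\Phi)$ and on no other root, with $p_1(f_2\alpha)<0<p_2(f_1\alpha)$ for $\alpha\in S\setminus J$. This is possible by the hypothesis on spans. Then
\[\Sigma_1=\{p_1>0\}\cup f_1(\Phi^+),\qquad \Sigma_2=\{p_2>0\}\cup f_2((w^P)^{-1}\Phi^+)\]
are positive systems. Take $\Phi_H^+=\Sigma_1$, define $x$ by $x\Sigma_1=\Sigma_2$, and put $\kappa_1=f_1$ and $\kappa_2=x^{-1}f_2(w^P)^{-1}$. Both maps send simple roots to simple roots. Condition (A1) reads $f_1(S)\subset\Sigma_2$ and $f_2((w^P)^{-1}S)\subset\Sigma_1$, and holds by our choice of signs. Conditions (A2) and (A3) follow from $\tau\kappa_2=f_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}(a)]
We apply Lemma \ref{l:linear}. In case (1), take the two factors of $\Phi\sqcup\Phi$. In the other cases $f_1$ is the evident inclusion.

In case (2), let $\Phi_H$ have the enlarged diagram, with new simple reflection $s$, and put $f_2=sf_1$. In case (4), let $\Phi_H$ have the same type as $\Phi$ and rank $2n-m$. Let $f_2$ send $e_a$ to $e_{n+a}$ for $a\le n-m$ and fix the last $m$ basis vectors.

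In case (3), take $\Phi_H=D_{2n}$. Let $f_2$ fix $e_a$ for $a$ in a chosen largest block. If there is another block $\{a,a+1\}$ of size two, let $f_2(e_a)=-e_{a+1}$ and $f_2(e_{a+1})=-e_a$. For the remaining indices let $f_2(e_a)=e_{n+a}$. Suppose $f_1\xi=f_2\xi'$, where $\xi,\xi'$ have coordinate sum zero. Both vanish at the remaining indices. Their sums agree on the largest block and are opposite on the other block. So all block sums vanish, and $\xi$ is in the span of $J$.
\end{proof}

For the example in the second remark, let $f_1(E_6)$ consist of the roots of $E_8$ whose last three coordinates are equal, with $f_1(\Phi_J)$ the $D_4$ on the first four coordinates. Let $g\in W(E_8)$ send $e_5,e_6,e_8$ to $e_6,-e_5,-e_8$ and fix the other basis vectors. Lemma \ref{l:linear} applies with $f_2=gf_1$.

\section{Obstructions in Finite Type}

\subsection{Labels}
Apply Theorem \ref{t:atlas} with $x=1$ to the diagram $\Gamma$ obtained from two copies of $S$ by identifying $\alpha\in J$ in the first with $w^P\alpha$ in the second. This identifies $Q_P^{\rm opp}$ with a lower order ideal $Q$ in the Coxeter group of $\Gamma$, and $Q$ contains both copies of $[1,w^P]$. For $Gr(k,n)$ we use instead the description in \cite[Section 3]{KLS1}: $\Gamma$ is the cycle $\Z/n$, and $Q$ is the lower order ideal
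\begin{equation}\label{e:bounded}
\{g:\ i-k\le g(i)\le i+n-k\text{ for all }i\in\Z\}
\end{equation}
of the affine symmetric group.

By a \emph{finite model} we mean an isomorphism $\iota$ from $Q$ onto a convex subset of a finite Weyl group $W_H$. Suppose one is given, and write $x=\iota(1)$ and $z(u)=\iota(u)x^{-1}$.

The Bruhat graph has an edge $y\to s_\beta y$, with \emph{label} $\beta>0$, whenever $y<s_\beta y$. We use two results of Dyer \cite[Theorem 1.4, Proposition 3.3]{Dy}.
\begin{enumerate}
\item[(D1)] The labelled graph induced on a coset $W'y$ of a reflection subgroup is isomorphic to the Bruhat graph of $W'$.
\item[(D2)] A poset isomorphism between Bruhat intervals is an isomorphism of their unlabelled Bruhat graphs.
\end{enumerate}
Apply (D1) to the dihedral group of a plane. The labels in that plane of edges leaving $y$ are consecutive positive roots, and only the two extreme ones can label covers. The same holds for edges entering $y$. We also use that a product of two distinct reflections is a rotation, whose plane is spanned by their roots.

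Let $R$ be the set of positive roots $\gamma$ of $\Gamma$ with $s_\gamma\in Q$. By (D2), $z(s_\gamma)$ is the reflection in a root $\beta_\gamma\in\Phi_H^+$, the \emph{label} of $\gamma$. Distinct roots have distinct labels. Put $\beta_i=\beta_{\alpha_i}$ and $t_i=z(s_i)$, and let $\Psi$ be the set of roots of $H$ in the span of the $\beta_i$. For a subdiagram $K$ of finite type, let $R_K$ be the set of roots in $R$ supported on $K$.

\begin{lemma}\label{l:labels}
\begin{enumerate}[(a)]
\item Every edge of $\iota(Q)$ has its label in $\Psi$, and $\dim G/P\le|\Psi^+|$.
\item Three coplanar roots of $R_K$ have coplanar labels. If two of the roots are simple, the third label is a positive combination of their labels.
\item The labels of $R_K$ lie in the span of $\{\beta_i:i\in K\}$.
\item Suppose $K$ is simply laced, its roots of height two lie in $R$, and $\Psi$ has no factor $G_2$. Choose positive multiples $b_i$ of $\beta_i$ with $\beta_{\alpha_i+\alpha_j}$ proportional to $b_i+b_j$ for adjacent $i,j\in K$. Then for every $\gamma=\sum m_i\alpha_i\in R_K$, the label $\beta_\gamma$ is a positive multiple of $b(\gamma)=\sum m_ib_i$.
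\end{enumerate}
\end{lemma}
\begin{proof}
(a) A cover $u_1\lessdot u$ with $l(u)\ge2$ lies in an interval $\{u_0,u_1,u_2,u\}$ of length two. Its label lies in the plane of the rotation $z(u)z(u_0)^{-1}$, which is spanned by the labels of the two lower covers. By induction $\iota(Q)\subset W(\Psi)x$. Now apply (D1) to a chain of length $\dim G/P$.

(b) One of the three reflections has length at least three in the dihedral group of their plane. So $Q$ contains an element $d$ of length two in that group, and $d$ is adjacent to all three reflections. By (D2), $z(d)\ne1$ is a rotation whose plane contains the three labels. Labels of simple roots label covers of $x$, and so are extreme.

(c) If $\gamma$ is not simple, choose $i\in K$ with $\gamma'=s_i\gamma$ of smaller height. Then $s_i,s_{\gamma'}<s_\gamma$. Apply (b) and induction.

(d) The $b_i$ exist by (b), since $K$ is a forest. A root $\gamma$ of height at least three is a sum of two positive roots in at least two ways, and the summands lie in $R$. By induction and (b), the two decompositions give two planes, each containing $\beta_\gamma$ and $b(\gamma)$. The planes differ, since no plane contains five positive roots of $\Psi$.
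\end{proof}

Three coplanar positive roots lie in the same irreducible factor. Hence $\Psi$ is irreducible under the following condition:
\begin{equation}\label{e:conn}
\text{$\Gamma$ is connected, and $|R_{\{i,j\}}|\ge3$ for every pair of adjacent nodes $i,j$.}
\end{equation}
In each case of Propositions \ref{p:B}--\ref{p:Gr}, the roots of $R$ that we exhibit show that \eqref{e:conn} holds.

\subsection{Types $G_2$, $B_3$, $B_4$ and $D_4$}
If $w_0=-1$, then $s_\gamma\le w^P$ is equivalent to $w_{0,P}\le -s_\gamma$. Suppose also that no two nodes of $J$ are adjacent. Then $w^P$ fixes $J$ pointwise, and the condition says that $-s_\gamma$ moves each fundamental weight $\omega_j$, $j\in J$. So in this case
\begin{equation}\label{e:R}
s_\gamma\le w^P\iff\gamma\text{ is not proportional to any }\omega_j,\ j\in J.
\end{equation}
Call a plane \emph{rich} if it contains at least three positive roots.

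\begin{prop}\label{p:B}
There is no finite model for $G_2/P_1$, $G_2/P_2$, $B_4/P_4$, or for $B_3$ with $J=\{1\}$, $\{2\}$ or $\{1,3\}$.
\end{prop}
\begin{proof}
For $G_2$, each copy contributes five coplanar labels by \eqref{e:R}, so $\Psi=G_2$. But there are nine labels in all.

For $B_3$, each copy contributes eight roots to $R$. The omitted root is $e_1$ if $1\in J$, and $e_1+e_2$ if $J=\{2\}$. For $B_4/P_4$, the word
\[w^P=s_4\,(s_3s_4)(s_2s_3s_4)(s_1s_2s_3s_4)\]
contains $s_3s_4s_2s_3s_4s_2s_3$, which is the element $w^P$ for $B_3/P_2$ on the nodes $\{2,3,4\}$. The two copies of this subdiagram in $\Gamma$ share only their first node. So they give the same configuration as $B_3$ with $J=\{1\}$, and the argument below covers them.

Let $\Lambda_1,\Lambda_2$ be the two sets of eight labels, so that $\Lambda_1\cap\Lambda_2=\{\beta_j:j\in J\}$. The Levi subsystem $\Psi_i$ spanned by $\Lambda_i$ has rank at most three and at least eight positive roots, so it has type $B_3$ or $C_3$. Counting labels gives $\Psi_1\ne\Psi_2$. In suitable coordinates the roots of $\Psi_i$ are $\pm f_a\pm f_b$ and multiples of the $f_a$. The former lie on three rich planes of $\Psi_i$ and the latter on two. Put $j=\min J$.

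Suppose $j=1$. The root $\alpha_1$ lies on three planes that each contain two more of the eight roots, none of which is $\alpha_3$. Their labels give three distinct rich planes through $\beta_1$. So $\beta_1$ has the form $\pm f_a\pm f_b$, and every rich plane of $\Psi_i$ through $\beta_1$ contains two elements of $\Lambda_i\setminus(\Lambda_1\cap\Lambda_2)$.

Suppose $j=2$. Two planes through $\alpha_3$ contain four of the eight roots each, and the eighth root is $\alpha_1$. The labels fill two coordinate planes of $\Psi_i$, and $\beta_1$ lies in neither. By Lemma \ref{l:labels}(b) we can choose coordinates with $\beta_3$ a positive multiple of $f_3$, $\beta_2=f_2-f_3$ and $\beta_1=f_1-f_2$. Thus $\Lambda_i=\Psi_i^+\setminus\{f_1+f_2\}$. In particular $\Lambda_i$ contains both extreme positive roots of every rich plane of $\Psi_i$ through $\beta_2$.

In both cases $\Psi_1\cap\Psi_2$ spans a rich plane through $\beta_j$. Indeed, if $\Psi$ has type $B$ or $C$, this is the coordinate plane of $\beta_j$. If $\Psi=F_4$, the length of $\beta_j$ determines the type of $\Psi_i$. So $\Psi_1$ and $\Psi_2$ are the orthogonal complements of two roots of equal length, and they meet in $A_2$ or $B_2$.

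For $j=1$ this plane contains five positive roots. For $j=2$ it contains two elements of $\Lambda_1\cap\Lambda_2$. Both are impossible.
\end{proof}

If $\Psi$ is classical, then in suitable coordinates the labels span distinct lines of the form $\mathbb Re_a$ or $\mathbb R(e_a\pm e_b)$. We call these \emph{root lines}, and call $\mathbb R(e_a+e_b)$ and $\mathbb R(e_a-e_b)$ \emph{partners}.

\begin{prop}\label{p:D}
Let $G=D_4$. If $J$ has type $A_1$ or $A_2$, there is no finite model with $\Psi$ classical. If $J=\{1,3,4\}$, there is no finite model at all.
\end{prop}
\begin{proof}
Let $\theta$ be the highest root. If $2\notin J$, each copy contributes all twelve positive roots to $R$, by \eqref{e:R}. If $2\in J$, it contributes the eleven other than $\theta$. To see this for $J$ of type $A_2$, put $\gamma=\theta-\alpha_2$. Then $-s_\gamma=s_2s_1s_3s_4s_2\ge w_{0,P}$, and all eleven reflections are $\le s_\gamma$. Let $\Lambda_1,\Lambda_2$ be the sets of lines spanned by the labels of these twelve or eleven roots.

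Work in one copy and use Lemma \ref{l:labels}(d). The vectors $b_1,\dots,b_4$ are independent, since a root system of rank at most three has at most nine positive roots. Eight of the labels are proportional to the vertices of the cube
\[b_2+\{0,b_1\}+\{0,b_3\}+\{0,b_4\}.\]

Suppose $\Psi$ is classical. At least four coordinates are not identically zero on the cube. Each of them is nonzero on at least four vertices, while each vertex has at most two nonzero coordinates. So exactly four coordinates occur, and each vertex has exactly two.

Each remaining label lies on four distinct planes that contain two vertices each. A coordinate axis of $\mathbb R^4$ lies on only three planes with three or more root lines, so no label spans an axis. Thus $\Lambda_i$ consists of eleven or twelve of the twelve lines $\mathbb R(e_a\pm e_b)$ on four coordinates. A missing line is orthogonal to $\beta_1,\beta_3,\beta_4$, since the four $A_2$-planes through each of these are filled. It is therefore not orthogonal to $\beta_2$.

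If $2\notin J$, then $\Lambda_1\cap\Lambda_2$ is closed under taking partners, yet has one or three elements. If $J=\{2\}$, it contains the partner of $\beta_2$, yet has one element. If $J$ has type $A_2$, the two sets of coordinates share three elements. Then $|\Lambda_1\cap\Lambda_2|\ge6-2$, yet this set has three elements. So $\Psi$ is not classical.

Now let $J=\{1,3,4\}$. Since $\Psi$ has rank at most five and at least 21 positive roots, it must be $F_4$. Eighteen labels lie outside the span of $\beta_1,\beta_3,\beta_4$. That span thus contains at most six positive roots, and has type $A_2\times A_1$. Say $\beta_1,\beta_3$ span the $A_2$-plane $\Pi$. A three-dimensional space containing $\Pi$ has either six positive roots outside $\Pi$ or at most one. The faces parallel to $\Pi$ of the two cubes give four disjoint quadruples of labels, each in one such space. These four spaces must be distinct, so $F_4$ has at least $3+4\cdot6>24$ positive roots, a contradiction.
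\end{proof}

\subsection{Two cases in type $A_5$}
Let $E=\{0,\pm e_1,\pm e_2,\dots\}$. Call a finite set of points a \emph{frame} if the differences of its pairs span distinct root lines. A triangular frame lies in an $A_2$-plane or a coordinate plane, up to translation. So it is a translate of a positive multiple of a unique triangle of the form
\[\{\pm e_a,\pm e_b,\pm e_c\},\qquad\{0,\pm e_a,\pm e_b\}\qquad\text{or}\qquad\{e_a,-e_a,\pm e_b\}.\]
That is, it lies in $o+rE$ for a unique \emph{centre} $o$ and \emph{scale} $r>0$.

\begin{lemma}\label{l:tetra}
Let $p_0,\dots,p_3$ be a frame, and put $b_i=p_i-p_{i+1}$. Either the frame lies in one set $o+rE$, or, up to scaling and a signed permutation of coordinates,
\[(b_0,b_1,b_2)=(e_2-e_3,\ e_1-e_2,\ e_2+e_3).\]
In the second case all faces have the same scale, and the centres $o$ of $p_0p_1p_2$ and $o'$ of $p_1p_2p_3$ satisfy
\begin{equation}\label{e:special}
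o-o'=b_0+b_1+b_2,\qquad b_0-b_2=2(p_0-o)=2(p_3-o').
\end{equation}
\end{lemma}
\begin{proof}
The points are affinely independent, since no plane contains six root lines. Suppose an edge is parallel to an axis, and normalize its ends to $0$ and $2e_1$. The other two points are then of the form $\pm2e_a$, $2e_1\pm2e_a$ or $e_1\pm e_a$, for two different values of $a$. Their difference spans a root line, so their first coordinates agree. This is the first case.

Otherwise all faces are equilateral, and the edges form a subsystem $A_3$ of a root system of type $D$. Its simple roots are $(e_1-e_2,e_2-e_3,e_3-e_4)$, which is the first case, or as displayed. In the displayed case $p_0,p_1,p_2$ equal $o-e_3,o-e_2,o-e_1$, and $p_1,p_2,p_3$ equal $o'+e_1,o'+e_2,o'-e_3$. This gives \eqref{e:special}.
\end{proof}

Call a tetrahedron of the second kind \emph{special}. Two special tetrahedra with a common face have the same six root lines.

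\begin{prop}\label{p:A}
For $SL_6$ with block sizes $(3,3)$ or $(2,2,2)$, there is no finite model with $\Psi$ classical.
\end{prop}
\begin{proof}
For $Gr(3,6)$, all 18 affine roots of height at most three lie in $R$ by \eqref{e:bounded}. Choose positive multiples $b_i$ of $\beta_{i\bmod 6}$, for $i\in\Z$, as in Lemma \ref{l:labels}(d), and points with $p_i-p_{i+1}=b_i$. Each $T_i=\{p_i,\dots,p_{i+3}\}$ is a frame. By Lemma \ref{l:tetra} the triangles $p_ip_{i+1}p_{i+2}$ all have the same scale, so $b_{i+6}=b_i$. Let $o_i$ be their centres. Then \eqref{e:special} gives
\[b_0+\dots+b_5=o_0-o_6=\sum_{0\le i<6,\ T_i\text{ special}}(b_i+b_{i+1}+b_{i+2}).\]
The tetrahedra $T_i,T_{i+1}$ are not both special, since together they have nine root lines. Nor are $T_i,T_{i+2}$, since otherwise $b_i$ and $b_{i+4}$ would both span the partner of $b_{i+2}$. So the triples on the right are disjoint modulo 6. A nonempty sum of the $b_i$ is nonzero, so the triples exhaust $\Z/6$, and we may assume that $T_0,T_3$ are special. Then $o_1=o_3$, and
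\[b_0-b_2=2(p_3-o_1)=b_3-b_5.\]
Thus $\alpha_5+\alpha_0$ and $\alpha_2+\alpha_3$ have the same label, a contradiction.

For $(2,2,2)$, the transpositions $(1\,5)$ and $(2\,6)$ are below $w^P=563412$. So each copy contributes all roots of height at most four. The first copy gives points $p_1,\dots,p_6$, any five consecutive ones forming a frame. At most one tetrahedron in a five-point frame is special, and the other four share faces pairwise. It follows that all six points lie in one set $o+rE$, and we normalize so that $p_a\in E$. The second copy, numbered backwards, similarly gives $p'_1,\dots,p'_6\in E$.

For $a=1,3,5$ the pairs $A_a=\{p_a,p_{a+1}\}$ and $A'_a=\{p'_a,p'_{a+1}\}$ have parallel differences. So either $A_a=\pm A'_a$, or one pair is $\{e_c,-e_c\}$ and the other is $\{0,\pm e_c\}$. Call a sign $\varepsilon$ \emph{good} for $a$ if $A_a$ meets $\varepsilon A'_a$. Some sign is always good, and in the second case both are.

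If $\varepsilon$ is good for two pairs, we obtain a relation $p_c-p_d=\varepsilon(p'_{c'}-p'_{d'})$ joining those pairs. Since labels are distinct, $\{c,d\}$ or $\{c',d'\}$ must be $\{1,6\}$. Hence the middle pair shares no good sign with an outer pair. It follows that $A_1=\varepsilon A_1'$ and $A_5=\varepsilon A'_5$ for one sign $\varepsilon$. This gives four relations, at most two of which involve $\{1,6\}$, a contradiction.
\end{proof}

\subsection{The Grassmannians $Gr(4,8)$ and $Gr(3,9)$}
Suppose $\Psi$ is simply laced, with roots of squared length $2$. Let $u\in Q$ be a product of distinct simple reflections. For two of its letters $i,j$, let $u_{ij}$ be the subword on these letters. Then $z(u_{ij})$ is a nontrivial rotation in a group of type $A_1\times A_1$ or $A_2$, so it equals $t_it_j$ or $t_jt_i$. Define a directed graph $\mathcal D(u)$ on the letters of $u$, with an arrow $i\to j$ if $(\beta_i,\beta_j)\ne0$ and $z(u_{ij})=t_it_j$.

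\begin{lemma}\label{l:acyclic}
The graph $\mathcal D(u)$ has no directed cycle, and $z(u)$ is the product of the $t_i$ in any order in which all arrows point to the right.
\end{lemma}
\begin{proof}
Use induction on $m=l(u)$; we may assume $m\ge3$. Let $u_i$ be $u$ with $s_i$ deleted.

Suppose $\mathcal D(u)$ is acyclic, and let $z'$ be such a product. By induction, $z'$ differs from each $z(u_i)$ by a reflection, and so does $z(u)$. If $z'\ne z(u)$, the labels of the $m$ covers below $\iota(u)$ all lie in the plane of $z'z(u)^{-1}$. This is impossible, so $z'=z(u)$.

Otherwise, by induction, $\mathcal D(u)$ is a cycle $1\to2\to\dots\to m\to1$ with no other arrows, and $z(u_i)=t_{i+1}\cdots t_{i-1}$ with indices modulo $m$. Up to signs, we may take $\beta_i=e_i-e_{i+1}$ for $i<m$ and $\beta_m=e_m\pm e_1$.

If $\beta_m=e_m-e_1$, all the $z(u_i)$ are the same $m$-cycle, contradicting injectivity. If $\beta_m=e_m+e_1$, let $\sigma$ send $e_i\mapsto e_{i+1}$ for $i<m$ and $e_m\mapsto-e_1$, and let $r_i$ be the reflection in $e_i$. Then $z(u_i)=r_{i+1}\sigma$, so $z(u)\sigma^{-1}r_i$ is a reflection for every $i$. No plane contains all the $e_i$, so $z(u)=\sigma$. But then a multiple of $e_1$ labels an edge. It makes an angle of $45^\circ$ with $\beta_1$, which is impossible in $\Psi$.
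\end{proof}

\begin{prop}\label{p:Gr}
There is no finite model for $Gr(4,8)$ or $Gr(3,9)$.
\end{prop}
\begin{proof}
Write $(k,n)=(4,8)$ or $(3,9)$. By \eqref{e:bounded}, $R$ contains the $nk>24$ roots of height at most $k$. So $\Psi$ is not $G_2$ or $F_4$. It is not classical by Proposition \ref{p:A}, since $Gr(3,6)$ with its strata occurs as the closure of a stratum (Lemma \ref{l:minor} below). Thus $\Psi$ is simply laced.

Lemma \ref{l:labels}(b) gives $(\beta_i,\beta_{i+1})=-1$. So we may take $b_i=\beta_i$ in Lemma \ref{l:labels}(d), and by induction $\beta_i+\dots+\beta_j$ is a root for $j-i<k$. Taking norms gives
\begin{equation}\label{e:orth}
(\beta_i,\beta_j)=0\qquad(2\le j-i<k).
\end{equation}

\emph{Step 1: we may assume $z(s_is_j)=t_it_j$ for all adjacent $i,j$.} For each adjacent pair, either this holds in both orders, or both products are reversed. Suppose two neighbouring pairs, say $\{1,2\}$ and $\{2,3\}$, behave differently. Identify $\langle t_1,t_2,t_3\rangle$ with $S_4$ and put $c=(1\,2\,3\,4)$. By Lemma \ref{l:acyclic}, $z(s_1s_3s_2)=c^{\pm1}$. The element $u=s_2s_1s_3s_2\in Q$ covers $s_2s_1s_2$ and $s_2s_3s_2$, whose images under $z$ are $(1\,3)$ and $(2\,4)$. Hence $z(u)=(1\,3)(2\,4)=c^2$. But $u$ also covers $s_1s_3s_2$, and $c^2c^{\mp1}$ is not a reflection. So all pairs behave alike. Replacing $\iota$ by $u\mapsto\iota(u)^{-1}$ reverses all products, which proves the claim.

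\emph{Step 2: the remaining inner products.} By \eqref{e:bounded}, a product of fewer than $n$ distinct simple reflections lies in $Q$ provided that its subwords $s_is_{i+1}\cdots$ have at most $k$ letters and its subwords $s_is_{i-1}\cdots$ have at most $n-k$ letters.

Call a nonadjacent pair $i,j$ with $(\beta_i,\beta_j)\ne0$ a \emph{chord}. Since $s_i$ and $s_j$ commute, a chord has the same direction in every $\mathcal D(u)$. Write it as $i+d\to i$, where $k\le d\le n-k$ by \eqref{e:orth}. If $d>k$, then $u=s_{i+n}s_{i+n-1}\cdots s_{i+d}$ lies in $Q$ and $\mathcal D(u)$ has a cycle. So every chord has the form $i+k\to i$; call $i$ its \emph{head}.

Suppose two heads are distinct and nonadjacent. After rotating, they are $0$ and $j$ with $2\le j\le n/2$. Here $j+k<n$, since a chord has only one direction. Let $u$ be the product of $s_ns_{n-1}\cdots s_{j+k}$ and the monotone word running from $s_j$ to $s_k$. The two factors have separated supports, so $u\in Q$. But $\mathcal D(u)$ contains the cycle
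\[0\to\dots\to j+k\to j\to\dots\to k\to0.\]
Thus, after rotating, all heads lie in $\{0,1\}$. With $c_i=(\beta_i,\beta_{i+k})$ we obtain
\[\Big|\sum y_i\beta_i\Big|^2=\sum_{i\in\Z/n}(y_i-y_{i+1})^2+2c_0y_0y_k+2c_1y_1y_{k+1}.\]
Since $\sum\beta_i\ne0$, we have $c_0+c_1>0$. Rotating again, we may assume $c_0=1$ and $c_1\in\{0,1\}$. Now take
\[(y_0,\dots,y_{n-1})=(2,1,0,-1,-2,-1,0,1)\quad\text{or}\quad(3,1,-1,-3,-2,-1,0,1,2).\]
The squared length is $-2c_1$ or $-4c_1$. So $k\to0$ is the only chord, and $\sum y_i\beta_i=0$.

\emph{Step 3: a sign contradiction.} Let $a=(s_2\cdots s_{k-1})(s_{n-2}\cdots s_{k+1})s_k$. Then $as_0\in Q$. By Lemma \ref{l:acyclic}, $z(a)$ is the same word in the $t_i$, and $z(as_0)=z(a)t_0$. Hence $\iota(as_0)=s_\rho\,\iota(a)$, where
\[\rho=z(a)\beta_0=\beta_0-(\beta_2+\dots+\beta_{n-2}).\]
We have $\iota(as_0)>\iota(a)$ and $\iota(a)^{-1}\rho=x^{-1}\beta_0>0$, so $\rho$ is a positive root. However, every $\beta_i$ has a nonpositive coefficient in $y_0\rho=y_0\rho-\sum y_i\beta_i$. This is a contradiction.
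\end{proof}

\subsection{Reduction to the special cases}
Choose a dominant $\lambda$ with stabilizer $W_P$. For an irreducible Levi subsystem $\Phi'\subset\Phi$, the roots $\beta\in\Phi'$ with $(\beta,\lambda)\ge0$ define a flag variety $G'/P'$. We call it a \emph{minor} of $G/P$.

\begin{lemma}\label{l:minor}
Each minor is stratified-isomorphic to the closure of a stratum of $G/P$. Hence a finite model for $G/P$ restricts to one for the minor, whose root system $\Psi'$ is contained in $\Psi$.
\end{lemma}
\begin{proof}
Choose $y\in W$ with $y\Phi'=\Phi_K$ for some $K\subset S$, and with $y$ minimal in $W_KyW_P$. Let $G_K$ be the standard Levi subgroup and $B_K=B\cap G_K$. The closed embedding $gB_K\mapsto g\dot yB$ sends the open Richardson variety indexed by $(w,v)$ into the one indexed by $(wy,vy)$. It sends it onto the latter, by irreducibility and dimension. Moreover $wy\in W^P$ for $w\in W_K^{P'}$, as in Lemma \ref{l:roots}(b). So the strata of $G'/P'\cong G_K\dot yP/P$ are strata of $G/P$. The last assertion follows from Lemma \ref{l:labels}(a).
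\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}(b)]
Suppose $(G,P)$ is not on the list and has a finite model. We show that $G$ is simply laced, $P$ is not maximal, and $\dim G/P\le120$. Type $G_2$ is excluded by Proposition \ref{p:B}.

\emph{Types $B_n$ and $C_n$.} These have the same posets. Since the pair is not on the list, $n\ge3$ and some value $a>0$ is repeated among the coordinates of $\lambda$. If another value $b$ occurs, the coordinates $(a,a,b)$ give a minor of type $B_3$ with $J=\{1\}$, $\{2\}$ or $\{1,3\}$. If not, then $n\ge4$ and $B_4/P_4$ is a minor. Both contradict Proposition \ref{p:B}.

\emph{Type $F_4$.} By the symmetry of the Coxeter diagram, we may assume that $J$ meets $\{1,2\}$ and is not $\{1,2,3\}$. If $\lambda_3>0$, then $\lambda_3$ is a repeated coordinate and $\lambda_1>\lambda_3$. Otherwise $\lambda=(b,a,0,0)$ with $b\ge a>0$, and $s_4\lambda=\frac12(b+a,b+a,b-a,b-a)$. In both cases three coordinates give one of the excluded minors of type $B_3$.

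\emph{Type $A$.} Minors are obtained by shrinking blocks. If $P$ is maximal, then $Gr(4,8)$ or $Gr(3,9)\cong Gr(6,9)$ is a minor, contradicting Proposition \ref{p:Gr}. Otherwise there is a minor with blocks $(3,3)$ or $(2,2,2)$. Also $P\subset P_k$ for some $2\le k\le n-2$, so $w^P\ge w^{P_k}\ge s_is_{i+1}s_i$ for all $i$, and \eqref{e:conn} holds. So $\Psi$ is irreducible, and it is exceptional by Proposition \ref{p:A}. Lemma \ref{l:labels}(a) gives $\dim G/P\le120$.

\emph{Type $D_n$.} We may assume that the coordinates of $\lambda$ are nonnegative. Again some value $a>0$ is repeated. If two coordinates vanish, then $(a,a,0,0)$ gives the minor $D_4/P_2$, contradicting Proposition \ref{p:D}. So $P\subset P_n$. If $\lambda$ is constant, then $n\ge8$, and changing four signs exhibits $Gr(4,8)$ as a minor. Hence $P$ is not maximal.

The case $\lambda=(a,a,b,b)$ in $D_4$ is on the list by triality. In all other cases, four coordinates have the pattern $(p,p,q,r)$ or $(p,p,p,q)$ with $p>0$ and distinct values. They give a minor of type $D_4$ with $J$ of type $A_1$ or $A_2$. Condition \eqref{e:conn} holds, because $(w^{P_n})^{-1}$ has a reduced word beginning with
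\[(s_ns_{n-2}\cdots s_1)(s_{n-1}s_{n-2}\cdots s_2)s_n.\]
So $\Psi$ is irreducible and exceptional by Proposition \ref{p:D}, and $\dim G/P\le120$.

\emph{Type $E$.} The bound on the dimension is automatic. It remains to show that $D_4/P_2$ is a minor when $P=P_k$. If $k$ is not an end node, then it is an inner node of a subdiagram of type $D$, and we use the previous case. For $E_6/P_2$, $E_7/P_1$ and $E_8/P_8$ we may take $\lambda$ to be a root, and every root lies in a Levi subsystem $D_4$. The remaining varieties $E_7/P_2$, $E_8/P_2$ and $E_8/P_1$ have $E_6/P_2$ or $E_7/P_1$ as a minor.
\end{proof}

\section{An Example in Type A}
Let $G=SL_4$ and $J=\{2\}$. A point of $G/P$ is a line spanned by a vector $a$, inside a hyperplane given by a covector $b$. The five projected Richardson divisors are defined by
\[a_1,\qquad a_1b_1+a_2b_2,\qquad b_4,\qquad b_1,\qquad a_4.\]
In \cite{Hu} the chart $u=4123$ of this variety is modelled in the affine flag variety. Here we take $H=SL_6$, $\kappa_1(\alpha_i)=\kappa_2(\alpha_i)=\alpha_{i+1}$ and $x=s_1s_5=213465$. This triple is admissible, and $\iota$ sends the five divisors to
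\[312465,\qquad214365,\qquad213564,\qquad231465,\qquad213645.\]
We compute in $GL_4\subset GL_6$, with permutation matrices as representatives. Write
\[n_+=1+z_1E_{14}+z_2E_{24}+z_3E_{34},\qquad m_-^{-1}=1+z_4E_{31}+z_5E_{32}.\]
The corresponding point of the chart is
\[a=(z_1,\ z_2,\ z_3-z_1z_4-z_2z_5,\ 1),\qquad b=(z_4,\ z_5,\ 1,\ -z_3),\]
and $c_u$ sends it to
\[\begin{bmatrix}
0&z_4&z_5&1&0&0\\ z_1&1&0&0&0&0\\ z_2&0&1&0&0&0\\ z_3&0&0&0&0&1\\ 1&0&0&0&0&0\\ 0&0&0&0&1&0
\end{bmatrix}B_H\ \in\ X^{523164}_\circ\cap X_{213465}.\]
The rank conditions on northwest submatrices for the first four permutations give the equations $z_1$, $z_1z_4+z_2z_5$, $z_3$ and $z_4$. These agree with the equations of the first four divisors. The fifth divisor misses the chart on both sides.

\end{document}
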